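\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{propos}[lemma]{Proposition}

\newcommand{\li}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bM}{\breve M}
\newcommand{\pf}{\noindent{\em Proof :}\ }
\newcommand{\ep}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Bridged Links and\\[2mm] the Optimal Locality of Surgery Calculi}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract :} {\small We determine how few strands the moves of a
finite, local surgery calculus can have. For Kerler's bridged links the answer
is two, in every compact, connected, oriented three-manifold. The signature
move, one cancellation on two strands, and one modification on one strand relate
any two framed links with the same result of surgery. Together with passages of
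bounded size through surgery spheres they relate any two such bridged links.

The lower bounds concern all local moves that preserve the result of surgery.
No finite set of moves on one strand is complete. Neither is any finite set of
moves on at most three strands, unless one of them contains a surgery sphere with
at least three ribbon ends. In particular every finite local calculus of ordinary
framed links in $S^3$ needs four strands. The obstruction is an alternating
quartic form on the radical of the mod 2 linking form.}

\section*{Contents}

\noindent 0) Introduction and Survey of Results\\
1) Bridged Links and Local Moves\\
2) A Calculus on Two Strands\\
3) The Linear Data of a Local Move\\
4) A Quartic Invariant and the Lower Bounds\\
5) Extensions and Implications

\section*{0) Introduction and Survey of Results}

By the theorem of Lickorish and Wallace, [Li], [Wc], every closed, connected,
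oriented three-manifold is obtained by surgery on a framed link in $S^3$.
Kirby [Ki] proved that two links give the same manifold exactly when they are
related by signature moves and handle slides. A slide follows an entire component
of the link, so it is not local. Fenn and Rourke [FR] replaced it by the blow-ups,
or $\kappa$-moves. These take place in a ball, but there is one of them for every
number of strands. In a manifold that is not simply connected a second non-local
move is needed, the $\eta$-move, see [FR] and [Rb].

Kerler [Ke1] restored locality in all compact, oriented manifolds by passing to
{\em bridged links}. Besides ribbons these contain {\em bridges}, that is, pairs
of surgery spheres which record one-handles. His Theorem 2 lists five moves:
isotopy, the signature move, isolated cancellation, modification, and passages
through spheres that join different components of the manifold. The comparison
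with Kirby's calculus is made in [Ke2]. The modifications again form an infinite
family, since the {\em valence} of a bridge, the number of ribbon ends on each of
its spheres, is unbounded.

A finite list of local moves for links in $S^3$ was found by Martelli [Ma], see
also [LH]. It consists of five types of moves on at most four strands. Martelli
also showed that blow-ups on at most five strands suffice. A finite list for
diagrams in $S^3$ of manifolds with boundary is given in [FGOP]. These results
leave open how small the moves of a complete calculus can be, when one is free to
invent new ones. We answer this question, both with and without bridges.

\medskip

The upper bound removes all unbounded families from Kerler's theorem.

\begin{theorem}\label{ONE}
Let $M_0$ be a compact, oriented three-manifold, possibly disconnected or with
boundary. Two bridged links in $M_0$ that present the same connected manifold are
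related by isotopies and the following moves:
\begin{enumerate}
\item[(S)] \underline{Signature}: add or remove a split unknot with framing $\pm1$.
\item[(C)] \underline{Cancellation on Two Strands}: create or cancel a bridge that
is traversed by a cancelling ribbon and exactly two further strands.
\item[(M)] \underline{Modification on One Strand}: exchange a bridge of valence one
and a $0$-framed meridian of the strand.
\item[(P)] \underline{Passage}: push a single loop of a ribbon, or a surgery sphere
of valence at most three, through a surgery sphere.
\end{enumerate}
If the two links have no bridges, then (P) is not needed, and every intermediate
link has at most one bridge, of valence one or three.
\end{theorem}

The derivations of handle slides and $\eta$-moves in the proof are those of
[Ke1, Section 2.3.2]. What we add is the count of strands, and the observation that
bridges of large valence can be dealt with by applying Roberts' theorem [Rb] in
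the one-surgered manifold. Our main results are the matching lower bounds.

\medskip

A {\em local move} replaces a bridged tangle $T$ in a ball by another one, $T'$.
All we ask is that it never change the presented manifold. Its {\em width} is the
number of strands. Its {\em size} is the total number of strands, closed ribbons,
and bridges in $T$ or in $T'$, whichever is smaller. We call the move {\em narrow} if
\begin{itemize}
\item its width is at most one, or
\item its width is at most three and its bridges, if any, have valence at most two.
\end{itemize}
A set of local moves is {\em complete in $M_0$} if, together with isotopies and
passages of arbitrary valence, it relates any two ordinary framed links in $M_0$
that present the same manifold. We use this weak notion because it makes the lower
bounds stronger.

\begin{theorem}\label{TWO}
Let $M_0$ and $M$ be closed, connected, oriented three-manifolds, and suppose that
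$r=\dim H_1(M;\F)\geq 8$. Then there are at least
$$
2^{\binom r4-r^2-1}
$$
framed links in $M_0$ that present $M$, no two of which are related by isotopies,
passages of arbitrary valence, and narrow moves of size less than $r$.
\end{theorem}

\begin{cor}\label{COR}
Let $M_0$ be any compact, connected, oriented three-manifold. A finite set of local
moves that is complete in $M_0$ contains a move of width at least four, or a move
of width at least two with a bridge of valence at least three.
\end{cor}

In the presence of a fundamental group there are further restrictions, which hold
for moves of any width.

\begin{theorem}\label{THREE}
Let $M_0$ be compact, connected, and oriented.
\begin{enumerate}
\item If $\pi_1(M_0)\neq1$, then no set of local moves without bridges is complete
in $M_0$. Neither is the signature move together with any single local move.
\item If $H_1(M_0;\F)\neq0$, then every set of local moves that is complete in $M_0$
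contains a move with a bridge of valence at least three.
\end{enumerate}
\end{theorem}

Thus the list (S), (C), (M) is optimal in its width, in the valence of its
bridges, and in the number of moves that are added to the signature move. The
least width of a finite complete calculus is given in the following table, where
the upper bound four is Martelli's.

\begin{center}
\begin{tabular}{l|c|c}
Bridges allowed in the moves & $M_0=S^3$ & $H_1(M_0;\F)\neq0$\\ \hline
none & 4 & no such calculus\\
valence at most two & 4 & no such calculus\\
valence at most three, or arbitrary & 2 & 2
\end{tabular}
\end{center}

The proof of Theorem~\ref{TWO} uses the fact that sublinks can be intersected as
well as added mod 2. With $uv$ the intersection of two sublinks, and $\lambda$ the
mod 2 linking form, we study
$$
\Theta(u_1,u_2,u_3,u_4)=\lambda(u_1u_2,u_3u_4)+\lambda(u_1u_3,u_2u_4)
+\lambda(u_1u_4,u_2u_3)
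$$
on the radical of $\lambda$. A blow-up on four strands changes $\Theta$ by a
$4\times4$ determinant. A move on three strands has no room for such a determinant,
unless its ball encloses homology of the presented manifold. For generic $\Theta$
this turns out to be impossible for a move of small size.

In Section 5) we extend Theorem~\ref{ONE} to non-orientable manifolds, at the cost
of one more move on one strand.

\section*{1) Bridged Links and Local Moves}

This section fixes the terminology, which mostly follows [Ke1, Section 2.2].
Manifolds are oriented until Section 5). Homology and cohomology have coefficients
in $\F$, and $b(M)=\dim H_1(M)$.

\subsection*{1.1) Presentations, Isotopies, and Passages}

A {\em bridge} in $M_0$ is a pair of disjoint balls in the interior, with an
orientation reversing identification of their boundary spheres. Given finitely many
disjoint bridges, we remove the open balls and make the identifications. The result
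is the one-surgered manifold $\bM$. A {\em bridged link} $\li$ consists of the
bridges and a framed link in the interior of $\bM$, transverse to the spheres. The
components of this link are the {\em ribbons}, and surgery along them yields the
manifold {\em presented} by $\li$. Two bridged links {\em present the same manifold}
if there is an orientation preserving homeomorphism between the results that is the
identity on $\partial M_0$.

An {\em isotopy} is an ambient isotopy of $M_0$, which carries balls,
identifications, and ribbons along. To define a {\em passage} we glue the spheres of
one bridge. We then push across a small disc of the resulting sphere either a small
loop of one ribbon, or one sphere of another bridge, which drags its ribbons behind
it. The second kind is a one-handle slide. Its valence is that of the moving sphere.
All moves may be used in both directions.

Neither isotopies nor passages change the homeomorphism type of $\bM$ together with
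its framed link. Conversely, suppose that we place one additional bridge in $\bM$,
and apply an isotopy of $\bM$ to this bridge and the ribbons. If the two new balls are
kept small, general position with respect to the old spheres decomposes the isotopy
into isotopies in $M_0$, passages of loops, and passages of the two new spheres.

\subsection*{1.2) Local Moves}

A {\em bridged tangle} $T$ in a ball $B$ is defined like a bridged link, except
that besides closed ribbons it has $k$ {\em strands}, which end in $2k$ framed points
of $\partial B$. The strands define a {\em pairing} of these points.

\begin{defi}
A {\em local move of width $k$} is a pair $(T,T')$ of bridged tangles with the same
$2k$ framed end points, such that replacing $T$ by $T'$ in a bridged link, by means of
any orientation preserving embedding of $B$, leaves the homeomorphism type of the
presented manifold unchanged.
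\end{defi}

We do not assume that $T$ and $T'$ have the same pairing, or that the homeomorphisms
are induced by anything inside $B$.

The move (C) is shown below. Everything lies in a plane, which also gives the
framings. The spheres are identified by the reflection that exchanges them, so the
segment $c$ is a closed ribbon.

\begin{center}
\begin{picture}(280,44)
\put(0,27){\line(1,0){90}}\put(0,17){\line(1,0){90}}
\put(104,19){$\longleftrightarrow$}
\put(140,27){\line(1,0){29}}\put(140,17){\line(1,0){29}}
\put(180,22){\circle{24}}
\put(192,22){\line(1,0){36}}\put(207,26){$c$}
\put(240,22){\circle{24}}
\put(251,27){\line(1,0){29}}\put(251,17){\line(1,0){29}}
\end{picture}
\end{center}

On one side of the move (M) a single straight strand is interrupted by such a pair of
spheres, and there is no segment $c$. On the other side the strand is uninterrupted
and has a $0$-framed meridian. The moves (C) and (M) are instances of the cancellation
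and the modification of [Ke1, Section 2.2.2], so they preserve the presented manifold.

We also use the dotted circle notation, see [GS, Section 5.4]. If $T$ has $m$ bridges,
the one-surgered ball $\breve B$ is obtained from $B$ by surgery on a $0$-framed unlink
of $m$ {\em dotted circles}. After moving the ribbons off the surgery tori we obtain an
ordinary framed tangle $T^\flat$, which consists of the ribbons and the dotted circles.
Replacing $T$ by $T^\flat$ changes neither the pairing nor the presented manifold. The
mod 2 linking number of a ribbon with a dotted circle counts how often the ribbon
traverses the corresponding bridge. For each tangle we fix one choice of $T^\flat$.

\section*{2) A Calculus on Two Strands}

Recall that the {\em $\eta$-move} adds or removes an arbitrary framed knot together
with a $0$-framed meridian. We rely on the following theorem, which is
[Rb, Theorem 1], and which for closed manifolds is due to [FR].

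\medskip
\noindent{\em Two framed links in a compact, connected, oriented three-manifold that
present the same manifold are related by isotopies, signature moves, handle slides,
and $\eta$-moves.}

\subsection*{2.1) Handle Slides and $\eta$-Moves}

\begin{lemma}\label{slide}
A slide in $\bM$ of a ribbon $J$ over a ribbon $K$ is a composite of two moves (C),
isotopies, and moves (P). If the link has no bridges, (P) does not occur.
\end{lemma}

\pf Let $A$ be a thin annulus with core $K$, given by the framing. We contract the band
of the slide by an isotopy of $J$. Then a short arc of $J$ lies in $A$, next to $K$ and
away from all spheres, and we may assume that it is framed by $A$. Apply (C) to this arc
and the adjacent arc of $K$, with $A$ as the plane of the picture.

The core of $A$ is now divided by two spheres into a short arc, the new ribbon $c$, and
a long arc, the ribbon $K$. Move one of the spheres along the core until $K$ is short
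and $c$ is long. The end of $J$ on this sphere follows it inside $A$, parallel to the
core. By Section 1.1) this motion consists of isotopies and moves (P).

Near $K$ we now see the right side of the picture of (C), with $K$ as the cancelling
ribbon and with $J$ and $c$ as the two strands. After the cancellation $c$ is the core of
$A$, framed by $A$, so it takes the place of $K$. The ribbon $J$ has become its band sum
with a parallel copy of the core. \ep

A {\em dumbbell} is a bridge of valence one together with the ribbon that traverses it.
In the manifold obtained by gluing all other bridges, it is a pair of balls joined by a
framed arc.

\begin{lemma}\label{dumb}
The addition or removal of any dumbbell, and any $\eta$-move in $\bM$, are composites of
the moves in Theorem~\ref{ONE}. If there are no other bridges, (P) does not occur.
\end{lemma}

\pf Move one sphere of the dumbbell along the arc, until the dumbbell lies in a small
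ball disjoint from everything else. A full rotation of one sphere about the arc changes
the framing by one, so we may give the framing any value. Hence (M) turns the dumbbell
into a split Hopf link with framings $0$ and $-1$. This link is the result of sliding a
split $(+1)$-framed unknot over a split $(-1)$-framed unknot. It is therefore removed by
Lemma~\ref{slide} and two moves (S). Finally, (M) turns a knot with a $0$-framed
meridian into a dumbbell. \ep

\subsection*{2.2) Completeness of the Moves}

\noindent{\em Proof of Theorem~\ref{ONE} :} Let $\li_1$ and $\li_2$ be the two bridged
links. After an isotopy the balls of each are disjoint from the balls and ribbons of the
other. The one-surgered manifold of $\li_1$ is connected, because the presented manifold
is. So the two balls of each bridge of $\li_2$ can be joined by an arc in it, and by
Lemma~\ref{dumb} we may add all bridges of $\li_2$ to $\li_1$ as parts of dumbbells. In
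the same way we add the bridges of $\li_1$ to $\li_2$.

We now have two framed links in one and the same connected manifold $\bM$, and they
present the same manifold. By the theorem quoted above they are related by isotopies in
$\bM$, signature moves, slides, and $\eta$-moves. Section 1.1) and Lemmas~\ref{slide}
and~\ref{dumb} express these by our moves.

If $\li_1$ and $\li_2$ have no bridges, then $\bM=M_0$. In this case the two lemmas use
no passages, and only one bridge at a time, of valence one or three. \ep

For general bridged links a move such as (P) is unavoidable. A finite list of local moves
cannot remove a bridge whose valence exceeds all valences in the list.

\section*{3) The Linear Data of a Local Move}

We now consider an arbitrary local move. The aim of this section is to show that its two
sides contribute in the same way to the mod 2 linking form.

\subsection*{3.1) Linking Forms mod 2}

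For a bridged link $\li$ let $C$ be the algebra of $\F$-valued functions on the set of
ribbons. We regard its elements as sublinks. The product is then the intersection, and
$uu=u$. Let $Z=Z(\li)\subset C$ be the subspace of sublinks that are null-homologous in
$\bM$. For $u,v\in Z$ let $\lambda(u,v)$ be the intersection number of a mod 2 chain
bounded by $u$ with the push-off of $v$ along the framing. This is a well defined
symmetric bilinear form on $Z$. We denote its radical by $R=R(\li)$.

\begin{lemma}\label{rad}
Suppose $M_0$ is closed and $\li$ presents $M$. Then $\dim R\leq b(M)$. Equality holds if
the ribbons generate $H_1(\bM)$.
\end{lemma}

\pf By duality, a class $\varphi$ in the first cohomology of the link complement is given
by intersection with a chain in $\bM$ whose boundary is a sublink $u$. Here $u$ records
the values of $\varphi$ on the meridians, and every $u\in Z$ occurs. The values on the
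framing longitudes define a functional $\ell_\varphi$ on $C$, whose restriction to $Z$ is
$\lambda(u,\cdot)$. The space $H^1(M)$ consists of the classes with $\ell_\varphi=0$.

The classes with $u=0$ are those restricted from $\bM$, and their functionals
$\ell_\varphi$ fill out the annihilator of $Z$. Hence $\varphi\mapsto u$ maps $H^1(M)$
onto $R$. An element of the kernel comes from a class in $H^1(\bM)$ that vanishes on all
ribbons. \ep

\subsection*{3.2) Splitting along a Ball}

Let $\li=E\cup T$, where $T$ is a bridged tangle with $k$ strands in a ball $B$, and $E$
is the part outside. Let $N$ be the manifold obtained from $M_0$ by gluing the bridges of
$E$ only. Then $E\cup T^\flat$ is an ordinary framed link in $N$.

Choose $k$ disjoint arcs on $\partial B$ that realize the pairing of $T$. We frame them by
normal vectors in $\partial B$, and choose them so that these agree with the framings of
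the end points. The same arcs are used for all tangles with this pairing. Pushed inwards,
they close $T^\flat$ to a framed link $\hat T$ in $B$. Pushed outwards, they close $E$ to
a framed link $\hat E$ in $N$.

The algebra of sublinks of $\hat T$ is $\F^k\oplus Y$, where $Y$ belongs to the closed
components of $T^\flat$. Let $a_T$ be its linking form. Let $X$ be the algebra of sublinks
of $\hat E$, let $X_0\subset X$ be the null-homologous ones, and let $a_E$ be the linking
form on $X_0$. Restriction to the $k$ arcs is an algebra homomorphism $x:X\to\F^k$.

The null-homologous sublinks of $E\cup T^\flat$ form the space $X_0\oplus Y$. For
$\xi=(z,y)\in X\oplus Y$ we put $w(\xi)=(x(z),y)$, and we call $z$ the {\em outer part}
of $\xi$. The linking form of $E\cup T^\flat$ is
\begin{equation}\label{split}
a(\xi,\xi')=a_E(z,z')+a_T\bigl(w(\xi),w(\xi')\bigr).
\end{equation}
Indeed, the cycle $\xi$ is the sum of the sublink $z$ of $\hat E$, the sublink $w(\xi)$ of
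$\hat T$, and the boundaries of the thin bands between the two copies of the relevant arcs.
These bands are disjoint from all push-offs, and $\partial B$ separates $\hat E$ from
$\hat T$.

Surgery on the dotted circles adds to $H_1(N)$ one free generator for each of their
meridians. A sublink of ribbons therefore lies in $Z(\li)$ if and only if
\begin{equation}\label{even}
\mbox{its outer part is in $X_0$, and it traverses each bridge of $T$ evenly.}
\end{equation}
On such sublinks $a=\lambda$, because a bounding chain in $N$ can be made disjoint from the
dotted circles by tubing along them.

Now put
$$
K_T=\{\,w\in\F^k\oplus Y\;:\;a_T(w,Y)=0\,\}.
$$
For $w=(x,y)\in K_T$ there is a functional $p$ on $\F^k$ with
$a_T\bigl(w,(x',y')\bigr)=p(x')$. We define
$$
\rho_T(w)=(x,p),\qquad \Lambda_T={\rm im}\,\rho_T,\qquad h(T)=\dim\ker\rho_T\,.
$$
The kernel of $\rho_T$ is the intersection of $Y$ with the radical of $a_T$. Since $K_T$ is
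the orthogonal space of $Y$, we have
\begin{equation}\label{dimK}
\dim K_T=k+h(T)\leq k+\dim Y,\qquad\quad \dim\Lambda_T=k\,.
\end{equation}
Finally, let $H_T$ be the radical of $a$. For a subspace
$\Lambda\subset\F^k\oplus(\F^k)^*$ let
$$
P(\Lambda)=\{\,(z,p)\in X_0\oplus(\F^k)^*\;:\;(x(z),p)\in\Lambda,\ \
a_E(z,\cdot)=p\circ x\mbox{ on }X_0\,\}.
$$
This space depends only on $E$, the pairing, and $\Lambda$.

\begin{lemma}\label{maps}
\begin{enumerate}
\item We have $w(H_T)\subset K_T$. The map $\xi=(z,y)\mapsto(z,p)$, where
$\rho_T(w(\xi))=(x(z),p)$, sends $H_T$ onto $P(\Lambda_T)$. Its kernel is
$\ker\rho_T\subset Y$.
\item Forgetting the dotted circles maps $H_T$ onto $R(\li)$.
\end{enumerate}
\end{lemma}

\pf By (\ref{split}), $\xi$ is orthogonal to $Y$ if and only if $w(\xi)\in K_T$. It is then
orthogonal to $X_0$ if and only if $a_E(z,\cdot)=p\circ x$. This proves the first part.

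For the second part write $X_0\oplus Y=U\oplus D$, where $U$ belongs to the ribbons and $D$
to the dotted circles. The form $a$ vanishes on $D$, and (\ref{even}) says that
$Z(\li)=\{u\in U:a(u,D)=0\}$. So $(u,d)\in H_T$ implies $u\in R(\li)$. Conversely, if
$u\in R(\li)$, the functional $a(u,\cdot)$ on $U$ vanishes on $Z(\li)$. It is therefore equal
to $a(d,\cdot)$ for some $d\in D$, and then $(u,d)\in H_T$. \ep

\subsection*{3.3) What Every Local Move Preserves}

Let $M(T)$ be the result of surgery in $S^3$ on the closed components of $T^\flat$.

\begin{propos}\label{data}
If $(T,T')$ is a local move, then $T$ and $T'$ have the same pairing, and
$$
M(T)\cong M(T'),\qquad \Lambda_T=\Lambda_{T'},\qquad h(T)=h(T').
$$
\end{propos}

\pf We apply the move to suitable links in $S^3$. Let $\pi$ and $\pi'$ be the two pairings.
For a pairing $\sigma$ let $E_\sigma$ consist of $k$ arcs outside $B$ that realize $\sigma$,
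each with a $0$-framed meridian. Let $n(\pi,\sigma)$ be the number of closed curves formed by
the arcs of $\pi$ and $\sigma$. It is symmetric, and it equals $k$ only for $\pi=\sigma$.

In $E_\sigma\cup T^\flat$ an $\eta$-move removes each of these closed curves together with one
of its meridians. The other meridians become split $0$-framed unknots. So the link presents the
connected sum of $M(T)$ with $k-n(\pi,\sigma)$ copies of $S^1\times S^2$. Taking $\sigma=\pi$
and $\sigma=\pi'$, and writing $n=n(\pi,\pi')$, we find
$$
b(M(T))=b(M(T'))+k-n,\qquad b(M(T'))=b(M(T))+k-n\,.
$$
Hence $n=k$, so that $\pi=\pi'$ and $M(T)\cong M(T')$.

Next let $E$ be the image of $T^\flat$ under the reflection of $S^3$ in $\partial B$. Then
$\hat E$ is the mirror image of $\hat T$, so $a_E=a_T$ and $P(\Lambda)\cong\rho_T^{-1}(\Lambda)$.
Put $d=\dim(\Lambda_T\cap\Lambda_{T'})$. By Lemmas~\ref{rad} and~\ref{maps}, the manifolds
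presented by $E\cup T$ and $E\cup T'$ have $b=2h(T)+k$ and $b=h(T')+h(T)+d$, respectively. Thus
$h(T)+k=h(T')+d$. Exchanging $T$ and $T'$ gives $h(T')+k=h(T)+d$. It follows that $d=k$ and
$h(T)=h(T')$, and by (\ref{dimK}) that $\Lambda_T=\Lambda_{T'}$. \ep

\section*{4) A Quartic Invariant and the Lower Bounds}

So far we have used sublinks only as a vector space. The obstructions come from their product,
which handle slides do not respect.

\subsection*{4.1) Tame Links and the Form $\Theta$}

For a symmetric bilinear form $a$ on a space of sublinks we write
$$
\Theta_a(u_1,u_2,u_3,u_4)=a(u_1u_2,u_3u_4)+a(u_1u_3,u_2u_4)+a(u_1u_4,u_2u_3),
$$
whenever the products lie in the domain of $a$. This expression is symmetric and multilinear.
If two arguments agree, two of its terms cancel, and $uu=u$ gives
\begin{equation}\label{diag}
\Theta_a(u,u,v,v')=a(u,vv')\,.
\end{equation}

\begin{defi}
A bridged link is {\em tame} if $uv\in Z$ for all $u,v\in R$. In this case $\Theta(\li)$
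denotes the form $\Theta_\lambda$ on $R$.
\end{defi}

Every ordinary link in $S^3$ is tame. By (\ref{diag}) the form $\Theta(\li)$ is alternating,
that is, it vanishes when two arguments agree. Tameness and the isomorphism class of
$\Theta(\li)$ depend only on $\bM$ with its framed link. So they are unchanged by isotopies and
by all passages.

\begin{lemma}\label{tame}
Let $(T,T')$ be a local move, and suppose that all bridges of $T'$ have valence at most two, or
that $\dim K_{T'}\leq1$. If $E\cup T$ is tame, then so is $E\cup T'$.
\end{lemma}

\pf Let $u,v\in R(E\cup T')$. We verify (\ref{even}) for $uv$. By Lemma~\ref{maps} and
Proposition~\ref{data}, the elements of $R(E\cup T')$ and of $R(E\cup T)$ have the same outer
parts. As $E\cup T$ is tame, the outer part of $uv$ lies in $X_0$.

Both $u$ and $v$ traverse each bridge of $T'$ evenly. At a bridge of valence one this means that
they vanish on the traversing ribbon. At a bridge of valence two it means that each of them takes
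equal values at the two traversals. Either property passes to $uv$.

If instead $\dim K_{T'}\leq1$, then $K_{T'}$ is closed under products. Lift $u,v$ to
$\xi,\xi'\in H_{T'}$. Then $w(\xi\xi')=w(\xi)w(\xi')$ lies in $K_{T'}$, so it is orthogonal to
the dotted circles. Hence $uv$ traverses each bridge of $T'$ evenly. \ep

\subsection*{4.2) Invariance under Narrow Moves}

We call an alternating $4$-form $\theta$ on $\F^r$, with $r\geq4$, {\em generic} if
$\theta(u,v,\cdot,\cdot)\neq0$ for all linearly independent $u,v$. Let $M_0$ be closed. A bridged
link $\li$ in $M_0$ has {\em type $\theta$} if it is tame, $\Theta(\li)$ is isomorphic to $\theta$,
and the presented manifold has $b=r$.

\begin{propos}\label{inv}
Let $\theta$ be a generic form on $\F^r$. A narrow move of size less than $r$ takes a bridged link
of type $\theta$ to a bridged link of type $\theta$.
\end{propos}

\pf Let $\li=E\cup T$ have type $\theta$, and let $\li'=E\cup T'$. By Proposition~\ref{data} we
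may write $\Lambda$ and $h$ for the data of both tangles. Applying (\ref{dimK}) to the smaller one
gives $k+h<r$.

\smallskip
{\em Step 1: Splitting the form.} By Lemma~\ref{rad}, applied to $E\cup T^\flat$, we have
$\dim H_T\leq r$. So the surjection $H_T\to R(\li)$ is an isomorphism. Since $\li$ is tame, a product
of two elements of $H_T$ is the sum of an element of $Z(\li)$ and some dotted circles. The dotted
circles are orthogonal to $Z(\li)$ and to each other, and have framing $0$. Hence the pull-back of
$\Theta(\li)$ to $H_T$ is $\Theta_a$. The maps $\xi\mapsto z$ and $\xi\mapsto w(\xi)$ are
multiplicative, so (\ref{split}) yields
\begin{equation}\label{thsplit}
\Theta_a(\xi_1,\ldots,\xi_4)=\Theta_{a_E}(z_1,\ldots,z_4)
+\Theta_{a_T}\bigl(w(\xi_1),\ldots,w(\xi_4)\bigr).
\end{equation}

\smallskip
{\em Step 2: We have $h=0$.} Otherwise choose $0\neq y\in\ker\rho_T$, and put $\xi_1=(0,y)\in H_T$.
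As $\dim K_T=k+h<r$, there is $0\neq\xi_2\in H_T$ with $w(\xi_2)=0$. The two vectors are independent,
because $w(\xi_1)\neq0$. For all $\xi_3$ and $\xi_4$ the first summand in (\ref{thsplit}) vanishes
since $z_1=0$, and the second since $w(\xi_2)=0$. This contradicts genericity.

\smallskip
{\em Step 3: The inner summands agree.} By Step 2 the maps $\rho_T$ and $\rho_{T'}$ identify $K_T$
and $K_{T'}$ with $\Lambda$. Thus $\Theta_{a_T}$ and $\Theta_{a_{T'}}$ are two symmetric $4$-linear
forms on $\Lambda$. By (\ref{diag}), on the arguments
$$
(x,p),\quad(x,p),\quad(x',p'),\quad(x'',p'')
$$
both take the value $p(x'x'')$. Since $\dim\Lambda=k\leq3$, any four vectors from a basis of $\Lambda$
contain a repetition. So the two forms are equal.

\smallskip
{\em Step 4: Conclusion.} The move is narrow and $\dim K_{T'}=k$, so $\li'$ is tame by
Lemma~\ref{tame}. As in Step 1, the pull-back of $\Theta(\li')$ along the surjection
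$H_{T'}\to R(\li')$ is given by (\ref{thsplit}) with $T'$ in place of $T$. Lemma~\ref{maps} provides
isomorphisms $H_T\cong P(\Lambda)\cong H_{T'}$, which preserve the outer parts and the images in
$\Lambda$. By Step 3 the pull-back of $\Theta(\li')$ is therefore isomorphic to $\theta$.

A vector in the kernel of $H_{T'}\to R(\li')$ has zero contraction with this pull-back, so it vanishes
by genericity. Hence $\Theta(\li')\cong\theta$. The presented manifold has not changed, and $\li'$ has
type $\theta$. \ep

\subsection*{4.3) Realization of Generic Forms}

\begin{lemma}\label{count}
For $r\geq8$ there are at least $2^{\binom r4-r^2-1}$ isomorphism classes of generic forms on $\F^r$.
\end{lemma}

\pf Choose $\theta$ uniformly among the $2^{\binom r4}$ alternating forms. For independent $u,v$ the
contraction $\theta(u,v,\cdot,\cdot)$ depends only on the plane they span. It is a uniformly
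distributed alternating $2$-form on the quotient by this plane, so it vanishes with probability
$2^{-\binom{r-2}2}$. There are $(2^r-1)(2^r-2)/6<2^{2r-2}$ planes, and $\binom{r-2}2\geq2r-1$ for
$r\geq8$. So at least half of the forms are generic. An isomorphism class has fewer than $2^{r^2}$
elements. \ep

By a {\em blow-up on four ribbons} we mean adding a split $(+1)$-framed unknot and sliding each of the
four ribbons over it once.

\begin{lemma}\label{real}
Let $M_0$ and $M$ be closed and connected, with $b(M)=r$. There is a framed link $L\subset M_0$
presenting $M$, from which a link of type $\theta$, for any alternating $4$-form $\theta$ on $\F^r$, is
obtained by blow-ups on four ribbons. The bands of the slides may be chosen arbitrarily.
\end{lemma}

\pf Start with any framed link in $M_0$ that presents $M$, which exists by [Li], [Wc]. After some
$\eta$-moves, a subset of the ribbons is a basis of $H_1(M_0)$. Sliding over these ribbons we make all
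other ribbons null-homologous. Call the result $L$. The space $Z(L)$ is spanned by the null-homologous
ribbons, so it is closed under products, and $L$ is tame. By Lemma~\ref{rad} we have $\dim R=r$. All of
this remains true after blow-ups.

Choose $r$ ribbons whose coordinate functions restrict to a basis $f_1,\ldots,f_r$ of $R^*$. Blow up on
the four with indices $i,j,l,m$, and put $f=f_i+f_j+f_l+f_m$. The new linking form on $Z\oplus\F$ is
$$
\lambda'\bigl((u,t),(v,s)\bigr)=\lambda(u,v)+(f(u)+t)(f(v)+s)\,.
$$
Its radical is $\{(u,f(u)):u\in R\}$, which we identify with $R$. The product of the elements that
correspond to $u$ and $v$ is $(uv,f(u)f(v))$. With $\omega(u,v)=f(uv)+f(u)f(v)$, the form $\Theta$
therefore changes by
$$
\omega(u_1,u_2)\omega(u_3,u_4)+\omega(u_1,u_3)\omega(u_2,u_4)+\omega(u_1,u_4)\omega(u_2,u_3)\,.
$$
This is alternating, being a difference of alternating forms, and it depends only on the four chosen
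coordinates. On any two distinct vectors among $e_i,e_j,e_l,e_m$ of the dual basis we have $\omega=1$.
So its value on these four vectors is $1$, and it equals $f_i\wedge f_j\wedge f_l\wedge f_m$. These
forms span all alternating $4$-forms. \ep

\noindent{\em Proof of Theorem~\ref{TWO} :} Choose one form from each class in Lemma~\ref{count}, and
realize it by Lemma~\ref{real}. Isotopies and passages preserve the type of a link, and by
Proposition~\ref{inv} narrow moves of size less than $r$ preserve these types as well. \ep

\noindent{\em Proof of Corollary~\ref{COR} :} We have to show that a finite set of narrow moves is not
complete. Embed $M_0$ in a closed manifold $M_0^+$ by gluing handlebodies to its boundary components.
Choose $r\geq8$ larger than the sizes of all the moves, and a closed, connected $M$ with $b(M)=r$. Take
the link $L\subset M_0^+$ of Lemma~\ref{real}, move it off the handlebodies, and perform the blow-ups
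inside $M_0$. We obtain two links in $M_0$ that present the same manifold, and that have non-isomorphic
generic types in $M_0^+$. A sequence of moves between them in $M_0$ would also be one in $M_0^+$,
contrary to Proposition~\ref{inv}. \ep

\subsection*{4.4) Manifolds That Are Not Simply Connected}

\noindent{\em Proof of Theorem~\ref{THREE} :} For the first part let $G(\li)$ be the quotient of
$\pi_1(\bM)$ by the normal closure of the ribbons. For ordinary links this is the obstruction that makes
the $\eta$-move necessary in [FR] and [Rb]. It is unchanged by isotopies, passages, and signature moves.
The empty link has $G=\pi_1(M_0)\neq1$, whereas $\eta$-moves along a set of generators lead to a link
with $G=1$. So a complete set of moves cannot preserve $G$.

For a tangle let $G(T)$ be the quotient of $\pi_1(\breve B)$ by the closed ribbons. It is a quotient of
$\pi_1(M(T))$. In the notation of Section 3.2) we have $\pi_1(\bM)=\pi_1(N)*\pi_1(\breve B)$. If $G(T)=1$,
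the closed ribbons of $T$ kill the second factor, and $G(E\cup T)$ is the quotient of $\pi_1(N)$ by the
components of $\hat E$. Since a local move preserves the pairing, a move with $G(T)=G(T')=1$ preserves
$G(\li)$. This applies to all moves without bridges.

Now suppose that the signature move and one move $(T,T')$ are complete. Starting from the empty link,
isotopies and signature moves produce only unlinks with framings $\pm1$. So one of the two tangles, say
$T$, must occur in such an unlink. Surgery in $M_0$ on the closed ribbons of $T$ then gives both
$M_0\#M(T)$ and $M_0$. By Grushko's theorem $M(T)$ is simply connected, and by Proposition~\ref{data} so
is $M(T')$. Hence $G(T)=G(T')=1$, and the set preserves $G$, a contradiction.

For the second part, suppose all bridges in the moves have valence at most two. By Lemma~\ref{tame} the
moves preserve tameness. Let $K$ be a framed knot that is nonzero in $H_1(M_0)$, let $K'$ be a parallel
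copy along the framing, and let $J$ be a split $0$-framed unknot. For $K\cup K'\cup J$ the space $Z$ is
spanned by the disjoint sublinks $K+K'$ and $J$, so this link is tame.

Sliding $J$ over $K$ gives three parallel copies $K,K',K''$. Now $Z$ consists of the sublinks with an
even number of components. These bound annuli that miss all push-offs, so $R=Z$. But
$(K+K')(K+K'')=K$ is not in $Z$. The second link presents the same manifold and is not tame. \ep

\section*{5) Extensions and Implications}

We first remove the orientability assumption from Theorem~\ref{ONE}, and then comment on the scope of
the lower bounds.

\subsection*{5.1) Non-Orientable Manifolds}

Here $M_0$ is any compact three-manifold, the spheres of a bridge may be identified by any
homeomorphism, and moves are applied by arbitrary embeddings of the ball. By [Rb, Theorem 2], the theorem
quoted in Section 2) holds for compact, connected, non-orientable manifolds if one adds the
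{\em M\"obius move}. This adds or removes a knot $\mu$ in an embedded solid Klein bottle $Q$. The knot
bounds a M\"obius band along the core of $Q$, and has a specified framing.

Apply (C) in $Q$ to the two strands of $\mu$ that cross a meridian disc, with the M\"obius band as the
plane of the picture. Then cut $Q$ along the meridian disc, which now lies between the two spheres and
meets only the ribbon $c$. The result is a ball containing one bridge, one strand $c$, and the closed
ribbon $\mu$. Let (K) be the move that deletes $\mu$ from this tangle. It has width one. It is a M\"obius
move in $\bM$, since $c$ misses the band, so it preserves the presented manifold.

\begin{propos}
Two bridged links in $M_0$ whose presented manifolds are connected, non-orientable, and homeomorphic
relative to the boundary, are related by the moves of Theorem~\ref{ONE} and the move (K).
\end{propos}

\pf Ribbons have orientable neighborhoods, so Lemmas~\ref{slide} and~\ref{dumb} remain valid. To add a
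bridge as part of a dumbbell we need an arc that closes up to an orientation preserving curve. Such an arc
exists because the one-surgered manifold is connected and non-orientable. As in Section 2.2) we thus reduce
to two links in the same $\bM$.

It remains to express a M\"obius move in $\bM$. Apply (C) in $Q$ as above. Shrink the ball obtained by
cutting $Q$ until it misses all other spheres, using isotopies and (P). Then apply (K). What is left in
place of $\mu$ is a dumbbell, which Lemma~\ref{dumb} removes. \ep

\subsection*{5.2) Tangle Presentations, and a Remaining Question}

The presentation of the cobordism category in [Ke1, Theorem 3] contains the $\kappa$-moves on any number
of strands. They are composites of slides over a closed ribbon. The proof of Lemma~\ref{slide} allows $J$
to be an open strand, so the single relation (C) implies all of them once a bridge is admitted. On the
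other hand they cannot be replaced by finitely many narrow moves. Indeed, the other relations of that
presentation are either narrow themselves or are made at the boundary surfaces, and the latter do not act
on the closed links of Theorem~\ref{TWO}.

Finally, Theorem~\ref{TWO} shows that a finite set of narrow moves fails for every closed manifold whose
mod 2 homology is large enough. It says nothing about an individual manifold with small homology. In
particular we do not know whether finitely many moves on three strands, without bridges, reduce every
surgery presentation of $S^3$ to the empty link.

\section*{References}

\begin{description}
\item[{[FGOP]}] Femi\'c, B., Gruji\'c, V., Obradovi\'c, J., Petri\'c, Z.: A Calculus for $S^3$-Diagrams of
Manifolds with Boundary. arXiv:2111.11311.

\item[{[FR]}] Fenn, R., Rourke, C.: On Kirby's Calculus of Links. {\em Topology} {\bf 18} (1979) 1--15.

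\item[{[GS]}] Gompf, R.E., Stipsicz, A.I.: 4-Manifolds and Kirby Calculus. Graduate Studies in Mathematics
{\bf 20}, {\em Amer. Math. Soc.} (1999).

\item[{[Ke1]}] Kerler, T.: Bridged Links and Tangle Presentations of Cobordism Categories.
{\em Adv. Math.} {\bf 141} (1999) 207--281. arXiv:math/9806114.

\item[{[Ke2]}] Kerler, T.: Equivalence of a Bridged Link Calculus and Kirby's Calculus of Links on
Non-Simply Connected 3-Manifolds. {\em Topology Appl.} {\bf 87} (1998) 155--162. arXiv:math/9806113.

\item[{[Ki]}] Kirby, R.: A Calculus for Framed Links in $S^3$. {\em Invent. Math.} {\bf 45} (1978) 35--56.

\item[{[LH]}] Lins, S.L., Henriques, D.B.: Closed Oriented 3-Manifolds Are Subtle Equivalence Classes of
Plane Graphs. arXiv:1305.4540.

\item[{[Li]}] Lickorish, W.B.R.: A Representation of Orientable Combinatorial 3-Manifolds.
{\em Ann. Math.} {\bf 76} (1962) 531--540.

\item[{[Ma]}] Martelli, B.: A Finite Set of Local Moves for Kirby Calculus.
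{\em J. Knot Theory Ramifications} {\bf 21} (2012). arXiv:1102.1288.

\item[{[Rb]}] Roberts, J.: Kirby Calculus in Manifolds with Boundary. {\em Turkish J. Math.} {\bf 21}
(1997) 111--117. arXiv:math/9812086.

\item[{[Wc]}] Wallace, A.H.: Modifications and Cobounding Manifolds. {\em Canad. J. Math.} {\bf 12} (1960)
503--528.
\end{description}

\end{document}
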